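\documentclass[a4paper,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,booktabs,paralist}
\newcommand{\pre}{\mathsf{Pre}}
\newcommand{\post}{\mathsf{Post}}
\newcommand{\cpre}{\mathsf{CPre}}
\newcommand{\Disj}{\textsc{Disj}}
\newcommand{\Tribes}{\textsc{Tribes}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\para}[1]{\smallskip\noindent{\em #1}}

\begin{document}
\title{Super-Linear Lower Bounds for Symbolic Algorithms with Fairness Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Symbolic algorithms access a system only through operations on sets of states,
and are measured by the number of these operations. For graphs with $n$ vertices
the known lower bounds on this number are linear, while the standard algorithms
for $k$ fairness constraints use order $nk$ operations. We prove the first
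super-linear lower bounds in this model. They are unconditional and nearly
tight, and they allow randomization and unlimited memory. Deciding whether some
path satisfies a Streett objective takes $\Omega(nk/\log n)$ operations.
Deciding whether all paths do takes $nk^{1-o(1)}/\log n$ operations for
$k\le n$, even if the objective is fixed in advance. On game graphs,
$O(\log n/\log\log n)$ Streett pairs already force $\Omega(n^2/\log n)$
operations. For games that are accessed through the controllable predecessor
operator, we show that the $O(k_1k_2n^2)$ algorithm for GR(1) objectives is
optimal up to a factor $\log^2 n$. Finally, we show that the symbolic complexity
of the exact diameter is $\widetilde\Theta(n^{3/2})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

This work determines, up to lower-order factors, how many symbolic operations
are needed for several basic problems with fairness objectives. We recall the
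setting and the known bounds before we state the results.

\para{Models: Graphs, MDPs, and Games.}
A finite-state system with nondeterminism is a directed graph. If the successor
of some vertices is chosen at random, the system is a Markov decision process
(MDP). If it is chosen by an adversary, the system is a game. Graphs and MDPs
are the models of verification, and games are the model of synthesis.

\para{Specification: Fairness Objectives.}
A strong fairness (Streett) objective has $k$ pairs of requests and grants. A
path is fair if every request that recurs forever is also granted forever. Weak
fairness (generalized B\"uchi) is the case in which the requests are always
present. A GR(1) objective says that $k_1$ weak fairness assumptions imply $k_2$
weak fairness guarantees.

\para{Satisfaction.}
On a graph one can ask whether \emph{some} path is fair, as in the emptiness
problem for automata, or whether \emph{all} paths are fair, as in the
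verification of a scheduler. On an MDP or a game one asks for a strategy that
makes the path fair almost surely or surely, respectively.

\para{Explicit vs Symbolic Algorithms.}
A symbolic algorithm holds sets of vertices in an implicit form such as
\textsc{bdd}s. It combines them by Boolean operations, applies the one-step
operators $\pre$ and $\post$, and inspects them by \emph{tests} such as
emptiness. If only one-step operations are counted and memory is unlimited,
then $O(n)$ operations solve every problem, because the graph can be read row by
row~\cite{CDHL18}. The literature excludes this by asking for little memory and
for a number of set operations that is at most proportional to the number of
one-step operations~\cite{CDHL18,CHLOT18}. We put no limit on memory, leave
Boolean operations free, and count one-step operations and tests as
\emph{symbolic steps}. For algorithms that respect the proportionality
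convention, our bounds are therefore bounds on one-step operations.

\para{Previous Results.}
Strongly connected components (SCCs) can be computed in $O(n)$ symbolic
steps~\cite{GPP08}. This gives basic algorithms with $O(nk)$ operations for both
questions on graphs. Chatterjee, Henzinger, Loitzenbauer, Oraee, and
Toman~\cite{CHLOT18} solve the existential question, also for MDPs, with
$O(n\sqrt{m\log n})$ one-step operations, where $m$ is the number of edges, and
they ask for further improvements. The related problem of maximal end-components
was later solved with $\widetilde O(n^{3/2})$ operations~\cite{CDHS21}. GR(1)
games are solved with $O(k_1k_2n^2)$ one-step operations~\cite{BJPPS12,BCJLM97},
and recent symbolic algorithms for Streett games are given in~\cite{HJP26}.

Much less is known about lower bounds. Chatterjee, Dvo\v{r}\'ak, Henzinger, and
Loitzenbauer~\cite{CDHL18} introduced communication complexity to this area and
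proved $\Omega(n)$ bounds for SCCs, safety, liveness, and the diameter. To our
knowledge, no bound that is super-linear in the number of vertices and input
sets has been shown for any problem in this model. The conditional lower bounds
for explicit algorithms~\cite{CDHL16a,CDHL16b} do not give one, since a single
symbolic step can process all edges. In a black-box model, Parys~\cite{Parys13}
showed that a fixpoint with one alternation needs $\Omega(n^2/\log n)$
evaluations of the underlying monotone function.

\para{Our Contributions.}
The following bounds are summarized in Table~\ref{tab:results}. All of them hold
for randomized algorithms with bounded error.
\begin{compactitem}
\item Deciding whether some path is fair needs $\Omega(nk/\log n)$ steps. So the
basic algorithm for graphs is optimal in $n$ and $k$ up to a logarithm, and for
$k=n$ no algorithm for graphs or MDPs takes $O(n^{2-\varepsilon})$ steps.
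\item Deciding whether all paths are fair, or equivalently solving Rabin
objectives, needs $nk^{1-o(1)}/\log n$ steps. Here the pairs are known in
advance and only the transition relation is unknown.
\item Streett objectives on game graphs need $\Omega(n^2/\log n)$ steps for
$O(\log n/\log\log n)$ pairs. Up to a logarithm, this is the cost of reading the
adjacency matrix one entry at a time.
\item GR(1) objectives on game structures, which are accessed through the
controllable predecessor operator, need $\Omega(k_1k_2n^2/\log^2n)$ applications
of that operator. In this bound all set operations and tests are free.
\item The method also applies without any specification. It closes the gap
between $\Omega(n)$ and $O(nD)$ that was left in~\cite{CDHL18} for computing the
diameter $D$. The answer is $\widetilde\Theta(n\min(D,\sqrt n))$.
\end{compactitem}
The first result qualifies a remark in~\cite{CHLOT18}, according to which the
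set operations of the algorithms given there are dominated by their one-step
operations. The Streett algorithms perform $k$ emptiness tests whenever they
compute the bad vertices of a candidate set, and this can happen $\Theta(n)$
times. The bounds of~\cite{CHLOT18} on one-step operations are not affected.
Theorem~\ref{thm:exists} shows that on dense graphs no algorithm avoids the
remaining cost, except for a logarithmic factor.

\begin{table}[t]
\renewcommand{\arraystretch}{1.25}
\caption{Bounds on the number of symbolic steps. New bounds are in bold.}
\label{tab:results}
\centering\small
\begin{tabular}{@{}l@{\ \ }l@{\ \ }l@{\ \ }l@{\ \ }l@{}}
\toprule
 & & \multicolumn{2}{c}{Lower Bound} & \\
\cmidrule{3-4}
Problem & Upper Bound & Previous & New & Thm.\\
\midrule
Graphs, some path fair & $O(nk)$ & $\Omega(n)$ &
 {\boldmath$\Omega(nk/\log n)$} & \ref{thm:exists}\\
Graphs, all paths fair & $O(nk)$ & $\Omega(n)$ &
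 {\boldmath$nk^{1-o(1)}/\log n$} & \ref{thm:forall}\\
Game graphs, few pairs & $O(n^2)$ & $\Omega(n)$ &
 {\boldmath$\Omega(n^2/\log n)$} & \ref{thm:games}\\
Game structures, GR(1) & $O(k_1k_2n^2)$ & $\Omega(n^2/\log n)$ &
 {\boldmath$\Omega(k_1k_2n^2/\log^2n)$} & \ref{thm:gr1}\\
Exact diameter & {\boldmath$\widetilde O(n^{3/2})$} & $\Omega(n)$ &
 {\boldmath$\Omega(n^{3/2}/\log n)$} & \ref{thm:diam}\\
\bottomrule
\end{tabular}
\end{table}

\para{Technical Contributions.}
There are two main techniques.
\begin{compactitem}
\item \emph{Staircase Cuts.} In the reductions of~\cite{CDHL18} both parties of
a protocol know every set that the algorithm computes. Since $n$ such sets
determine the graph, this cannot give more than a linear bound. We let each
party know only its own half of each set. The halves are joined by up to $n$
parallel connections, and we add edges that are irrelevant to the objective but
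limit a one-step operation to $O(\log n)$ bits across the cut. This adapts the
use of transitive tournaments in~\cite{CDHL18}. For fixed pairs we combine it
with Ruzsa--Szemer\'edi graphs~\cite{RS78}.
\item \emph{Hidden Routes.} For GR(1) we build on the idea of Parys
\cite{Parys13} of hiding a sequence of secret sets that can only be found one
after another. We use such a sequence for every guarantee, all on the same
states. A cover-free family~\cite{KS64} ensures that one query examines at most
two assumptions.
\end{compactitem}

\section{Definitions}\label{sec:def}

We write $[n]=\{1,\dots,n\}$, logarithms are binary, and $\widetilde O$ and
$\widetilde\Theta$ hide factors polylogarithmic in $n$.

\subsection{Basic Problem Definitions}

\para{Graphs, MDPs, and Game Graphs.}
A graph $G=(V,E)$ is finite and directed, and every vertex has a successor. We
write $G[S]$ for the subgraph induced by $S$. In a \emph{game graph} each vertex
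belongs to player~1 or to player~2, and the owner of the current vertex chooses
the next edge. In an \emph{MDP} a random choice takes the place of player~2. A
graph is an MDP in which player~1 owns all vertices. A player \emph{wins} from a
vertex of a game if some strategy makes all plays from that vertex satisfy the
player's objective. The objectives of the two players are complementary.

\para{Objectives.}
A set of vertices \emph{recurs} in an infinite path if the path visits it
infinitely often. A path satisfies the \emph{Streett objective} with pairs
$(L_1,U_1),\dots,(L_k,U_k)$ if, for every $r$, the set $U_r$ recurs whenever
$L_r$ recurs. The complement is a \emph{Rabin objective}. If $L_r=V$ for all
$r$, the objective is a \emph{generalized B\"uchi objective}. A path satisfies
the \emph{GR(1) objective} with assumptions $A_1,\dots,A_{k_1}$ and guarantees
$G_1,\dots,G_{k_2}$ if some $A_i$ does not recur or all $G_p$ recur.

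\para{Symbolic Model.}
We use the set-based operations of~\cite{CHLOT18}. An algorithm knows $V$ and
has any number of registers that hold subsets of $V$. Initially they hold the
\emph{input sets}, which describe the objective and the owners of the vertices.
A \emph{symbolic step} is one of the following.
\begin{compactitem}
\item A \emph{one-step operation} stores the set $\pre(Z)$ of predecessors or
the set $\post(Z)$ of successors of a register $Z$ in a register. Controllable
predecessors can be computed with two such operations.
\item A \emph{test} reports whether a register is empty, or equal to or
contained in another one, or it reports the cardinality of a register, or it
picks an element (say, the least one).
\end{compactitem}
Tests are the only way in which the contents of registers become known to the
algorithm. In lower bounds everything else is free: unions, intersections,
complements, loading an explicitly specified set, random bits, and all ordinary
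computation. In upper bounds we count the set operations as well.

\para{Algorithmic Problem.}
We consider decision problems about one given vertex, so the lower bounds carry
over to computing winning sets. A problem \emph{needs} $T$ steps if every
algorithm that errs with probability at most $1/3$ on each input takes at least
$T$ steps in the worst case. Here $n$ and $k$ are upper bounds on the numbers of
vertices and pairs, and $n$ is sufficiently large. Some reductions produce
$O(n)$ vertices, and the stated bounds follow by scaling their parameters by a
constant. Every problem can be solved in $O(n^2+nk)$ steps by reading the input.

\subsection{Basic Concepts related to the Lower Bounds}

\para{Communication Complexity.}
Alice holds a bit vector $\alpha$ and Bob holds a bit vector $\beta$ with the
same index set. They share random bits and must be correct with probability at
least $2/3$. In $\Disj_N$ there are $N$ indices, and the question is whether
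$\alpha_e=\beta_e=1$ for some index $e$. In $\Tribes_{N,d}$ the index set is
$[N]\times[d]$, and the question is whether some row $i$ satisfies
$\alpha_{ir}\beta_{ir}=0$ for all $r\in[d]$.

\begin{lemma}[Communication Bounds]\label{lem:cc}
Every protocol for $\Disj_N$ sends $\Omega(N)$ bits~\textup{\cite{KS92,Raz92}}.
For $d\ge2$, every protocol for $\Tribes_{N,d}$ sends $\Omega(Nd)$
bits~\textup{\cite{JKS03,LS10}}.
\end{lemma}

\para{Progression-Free Sets and Memoryless Strategies.}
We use two further classical results.

\begin{lemma}[Behrend~\cite{Behrend46}]\label{lem:behrend}
There is a constant $c_0$ such that for all $k\ge2$ some $A_0\subseteq[k]$ of
size at least $k\,2^{-c_0\sqrt{\log k}}$ has no solution of $a+a''=2a'$ other
than $a=a'=a''$.
\end{lemma}

\begin{lemma}[Rabin Games, see~\cite{Zielonka98}]\label{lem:rabin}
From each vertex of a game graph with a Streett objective for player~1, either
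player~1 wins, or player~2 wins with a strategy whose choices depend only on the
current vertex.
\end{lemma}

\section{Simulating Symbolic Algorithms across Staircase Cuts}\label{sec:sim}

We give the vertices of $V_A$ to Alice and those of $V_B=V\setminus V_A$ to Bob.
A Boolean operation acts on each vertex separately and needs no communication. A
test needs $O(\log n)$ bits. The cost of a one-step operation depends on the
edges that cross the cut.

\para{Staircases.}
A \emph{staircase} is a set of edges, all directed from one side of the cut to
the other, in which the successor sets of the vertices form a chain under
inclusion. The typical example is $\{(u_i,v_j)\mid i\le j\}$. It contains the
matching $\{(u_i,v_i)\}$. The image of a set under the matching can be
arbitrary, but its image under the staircase is determined by its least element.
In the terminology of~\cite{BTV11}, such a cut has logarithmic Boolean-width.

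\begin{definition}[Split family]
A family of inputs $I(\alpha,\beta)$ on a common vertex set $V_A\uplus V_B$ is
\emph{split} if
\textup{(a)} the edges inside $V_A$ and the intersections of the input sets with
$V_A$ depend only on $\alpha$,
\textup{(b)} the same holds for $V_B$ and $\beta$, and
\textup{(c)} the crossing edges are the same for all $\alpha,\beta$ and form a
union of at most three staircases.
\end{definition}

The next theorem is the basis of Sections~\ref{sec:graphs},~\ref{sec:games},
and~\ref{sec:diam} (proof in Appendix~\ref{app:sim}).

\begin{theorem}[Simulation]\label{thm:sim}
If an algorithm takes at most $T$ symbolic steps on a split family with $n$
vertices, then Alice and Bob can simulate it on $I(\alpha,\beta)$ with
$O(T\log n)$ bits of communication.
\end{theorem}

\section{Graphs and MDPs with Streett Objectives}\label{sec:graphs}

\noindent{\bf Some Path is Fair.}
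Given an instance of $\Tribes_{N,k}$, let $V_A=\{u_1,\dots,u_N\}$ and
$V_B=\{v_1,\dots,v_N\}$. There are edges $(u_i,v_j)$ and $(v_i,u_j)$ for all
$i\le j$. For $r\in[k]$ let
\[
L_r=V,\qquad U_r=\{u_i\mid\alpha_{ir}=0\}\cup\{v_i\mid\beta_{ir}=0\}.
\]
The SCCs are the sets $\{u_i,v_i\}$, one for each row. Without the edges between
different SCCs, one could examine all rows in parallel. With them, the graph has
the same cycles and this parallelism is lost (proof in
Appendix~\ref{app:graphs}).

\begin{theorem}[Existential Fairness]\label{thm:exists}
For $k\ge2$, deciding whether some path from a given vertex of a graph satisfies
a Streett objective needs $\Omega(nk/\log n)$ symbolic steps. The bound holds
already for generalized B\"uchi objectives, and it holds for almost-sure winning
in MDPs.
\end{theorem}

\noindent{\bf All Paths are Fair.}
In the previous reduction the hard data are the pairs. We now fix the pairs and
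place the data in the edges. The basic algorithm searches each graph
$G[V\setminus U_r]$ for a cycle. To make these $k$ searches independent, we need
$k$ induced subgraphs that have almost $n$ unknown edges each and share none of
them. The induced matchings of Ruzsa and Szemer\'edi~\cite{RS78} provide this.
Moreover, all of them are monotone with respect to one order of the vertices, so
the same staircases serve all $k$ subgraphs.

\para{Construction.}
Let $2\le k\le n$, take $A_0$ from Lemma~\ref{lem:behrend}, and let
\[
A=\{a+2kh\mid a\in A_0,\ 0\le h<\lceil n/k\rceil\}\subseteq[4n].
\]
Let $\alpha$ and $\beta$ be indexed by $[k]\times A$. Alice has vertices
$x_i,y_i$ for $i\in[9n]$, an initial vertex $s$, and a sink. Bob has vertices
$x'_i,y'_i$ for $i\in[9n]$ and a sink. The edges are
\begin{compactitem}
\item $(x_{r+a},y_{r+2a})$ if $\alpha_{ra}=1$, and $(y'_{r+2a},x'_{r+a})$ if
$\beta_{ra}=1$;
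\item $(y_i,y'_j)$ and $(x'_i,x_j)$ for all $i\le j$;
\item $(s,x_i)$ for all $i$, and an edge from every vertex, including the sinks,
to the sink on its own side.
\end{compactitem}
For $r\in[k]$ let $L_r=V$ and $U_r=V\setminus S_r$, where
\[
S_r=\{x_{r+a},\,y_{r+2a},\,y'_{r+2a},\,x'_{r+a}\mid a\in A\}.
\]
An unfair path exists exactly if $\alpha$ and $\beta$ intersect (proof in
Appendix~\ref{app:graphs}).

\begin{theorem}[Universal Fairness]\label{thm:forall}
For $2\le k\le n$, deciding whether all paths from a given vertex of a graph
satisfy a Streett objective needs
\[
\Omega\Bigl(\frac{nk}{2^{c_0\sqrt{\log k}}\,\log n}\Bigr)
\]
symbolic steps, even for a generalized B\"uchi objective that depends only on
$n$ and $k$. The same bound holds for Rabin objectives on graphs and MDPs, and
for generalized B\"uchi objectives on game graphs.
\end{theorem}

\section{Game Graphs with Streett Objectives}\label{sec:games}

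On graphs a near-quadratic bound requires a near-linear number of pairs. On game
graphs very few pairs suffice, because player~2 can be made to commit to an
order of the pairs. We use the encoding of orders by Rabin conditions
from~\cite{CPPST24}. Near-quadratic bounds across a small cut were obtained for
distributed algorithms in~\cite{CKP17}.

\para{Construction.}
Let $\alpha,\beta$ be indexed by $[N]^2$ with $N\ge2$, and let $\kappa$ be least
with $\kappa!\ge N$. Fix distinct linear orders $\pi_1,\dots,\pi_N$ of
$\{1,\dots,\kappa\}$ and distinct linear orders $\tau_1,\dots,\tau_N$ of
$\{\kappa+1,\dots,2\kappa\}$. There are $k=2\kappa$ pairs. The gadget
$\Gamma(\alpha)$ has the following vertices, for $i,j\in[N]$ and distinct
$r,s\in[k]$:
\begin{compactitem}
\item a \emph{root} of player~2 with edges to all $x_i$, and a \emph{sink} with
a self-loop;
\item $x_i$ of player~1 with edges to $y_i$ and to all $m_{rs}$ with $r$ before
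$s$ in $\pi_i$;
\item $y_i$ of player~2 with edges to the sink and to all $z_j$ with
$\alpha_{ij}=1$;
\item $z_j$ of player~1 with edges to all $m_{rs}$ with $r$ before $s$ in
$\tau_j$;
\item a \emph{marker} $m_{rs}$, which belongs to $L_r$ and to $U_s$.
\end{compactitem}
The sets $L_r$ and $U_r$ have no other elements. The game consists of disjoint
gadgets $\Gamma(\alpha)$ and $\Gamma(\beta)$ and a \emph{hub}. The hub has edges
to the two roots and is the only successor of every marker. Player~1 owns the
hub, the markers, and the sinks. Player~2 wins exactly if she can select the
same two orders in both gadgets (proof in Appendix~\ref{app:games}).

\begin{theorem}[Game Graphs with Few Pairs]\label{thm:games}
Deciding the winner from a given vertex of a game graph with a Streett objective
needs $\Omega(n^2/\log n)$ symbolic steps, even for $O(\log n/\log\log n)$ pairs
that depend only on $n$.
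\end{theorem}

\section{Game Structures with GR(1) Objectives}\label{sec:gr1}

Symbolic algorithms for games are often stated for game structures, in which the
choices of the players are quantified away inside the controllable predecessor
operator~\cite{AHM01}. In this setting we can bound the one-step operations
alone.

\para{Game Structures.}
A \emph{game structure} has a set $V$ of at most $n$ states. Each state has a
non-empty family of \emph{moves}, which are non-empty subsets of $V$. In every
round player~1 chooses a move of the current state, and player~2 chooses the
next state from that move. Let
\[
\cpre(Z)=\{v\in V\mid\text{some move of $v$ is contained in $Z$}\}.
\]
The operator of player~2 is $V\setminus\cpre(V\setminus Z)$. The algorithm is
given $V$ and the objective explicitly. In a \emph{query} it names any set $Z$
and learns all of $\cpre(Z)$. Only queries are counted. The GR(1) fixpoint
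formula of~\cite{BJPPS12}, evaluated as in~\cite{BCJLM97}, uses $O(k_1k_2n^2)$
queries.

\para{States and Objective.}
Let $1\le k_1,k_2\le n/2$, $b=16\lceil\log n\rceil$, and
$N=\lfloor n/(10b)\rfloor$. Fix sets $H_1,\dots,H_{k_1}\subseteq[b]$ with
\begin{equation}\label{eq:cover}
H_i\not\subseteq H_{i'}\cup H_{i''}\qquad\text{whenever }i\notin\{i',i''\}.
\end{equation}
They exist because uniformly random sets violate~\eqref{eq:cover} with
probability at most $n^3(7/8)^b<1$. The states are
\begin{compactitem}
\item \emph{goals} $g_1,\dots,g_{k_2}$;
\item for $j\in[N]$, a \emph{block} $B_j=T_j\uplus S_j$, where
$T_j=[b]\times\{j\}$ and $|S_j|=2b$;
\item a \emph{copy} $s'$ of every $s\in\bigcup_jS_j$.
\end{compactitem}
These are $k_2+5bN\le n$ states. We write $W'=\{s'\mid s\in W\}$ and
$H_{i,j}=H_i\times\{j\}$. The guarantees and assumptions are
\[
G_p=\{g_p\},\qquad A_i=V\setminus\textstyle\bigcup_j(S_j\cup H_{i,j}).
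\]
In particular, goals and copies belong to every assumption.

\para{Routes.}
A \emph{route} is a sequence of $N$ \emph{entries} $(j_t,i_t,z_t)$. Here
$j_1,\dots,j_N$ is a permutation of $[N]$, $i_t\in[k_1]$, and the \emph{secret}
$z_t$ is a $b$-element subset of $S_{j_t}$. We put $z_0=\emptyset$ and
\[
D_t=z_t\cup H_{i_t,j_t}\subseteq B_{j_t}.
\]
Note that $D_t\cap A_{i_t}=\emptyset$. A \emph{decoy} is a $b$-element subset of
some $S_j$ that is not a secret. An instance consists of a route $\rho_p$ for
each $p\in[k_2]$, together with a bit that declares $p$ \emph{open} or
\emph{closed}.

\para{Moves.}
Every state has the move $V$. The underlying graph is thus complete, and its
$\pre$ and $\post$ operators reveal nothing. The only other move of a copy $s'$
is $\{s\}$. Every state $v$ that is not a copy has the moves $\{g_p,g_{p'}\}$
for all $p\ne p'$. For each $p$ it also has the moves $\{g_p\}\cup M$ for the
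following sets $M$, which refer to $\rho_p$:
\begin{compactenum}[(M1)]
\item $M=W'$ for any decoy $W$;
\item if $v\in B_j$, any decoy $M\subseteq S_{j'}$ with $j'<j$;
\item if $v\in B_j$, $M=H_{i,j}\cup H_{i',j}\cup H_{i'',j}$ for any distinct
$i,i',i''$;
\item if $v\in D_t$, $M=D_t\cup z'_{t-1}$;
\item if $p$ is open, $M=z'_N$.
\end{compactenum}

\para{Intuition.}
Only (M4) and (M5) help player~1. They force player~2 either to visit $g_p$ or
to descend through $D_N,D_{N-1},\dots$ until she stays in some $D_t$ and
violates an assumption. The remaining moves conceal the useful ones from the
algorithm. A query that contains two goals learns nothing, so each query
concerns at most one route. By (M1), the entries of this route must be found in
order. By (M2) and (M3), a query looks for the next entry in only one block and
for at most two assumptions. Thus each of the $k_2$ routes takes about
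$N\cdot k_1N$ queries (proof in Appendix~\ref{app:gr1}).

\begin{theorem}[GR(1) Objectives]\label{thm:gr1}
For $1\le k_1,k_2\le n/2$, deciding the winner from a given state of a game
structure with a GR(1) objective needs $\Omega(k_1k_2n^2/\log^2n)$ queries to
$\cpre$, even if every state has only $n^{O(1)}$ moves.
\end{theorem}

\begin{remark}
Here $n$ counts states and not moves. The theorem concerns algorithms that, like
the fixpoint algorithm, work for every game structure. It does not apply to
algorithms that are specialized to game graphs, which have only $n^2$ possible
edges.
\end{remark}

\section{The Diameter of Graphs}\label{sec:diam}

As in~\cite{CDHL18}, the \emph{diameter} $D$ is the largest finite distance. A
breadth-first search from every vertex computes it in $O(nD)$ steps.

\para{Lower Bound.}
We start from the reduction of orthogonal vectors to the
diameter~\cite{RV13}, in which each coordinate is a connection between the two
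sides. To make a staircase harmless, we replace connection $p$ by a path with
$p$ edges on Alice's side and $W-p$ edges on Bob's side. The added edges then
create only longer routes. There is room for $W=\Theta(\sqrt n)$ connections.

\para{Upper Bound.}
Long shortest paths are hit by a small random set of vertices~\cite{UY91}. We
store the distances from and to these vertices symbolically, and assemble large
balls from them without further searches. The details of both bounds are in
Appendix~\ref{app:diam}.

\begin{theorem}[Exact Diameter]\label{thm:diam}
\textup{(a)} There is a constant $c$ such that for $D\ge c\log n$, computing the
diameter of strongly connected graphs of diameter at most $D$ needs
$\Omega(n\min(D,\sqrt n)/\log n)$ symbolic steps.
\textup{(b)} The diameter of any graph can be computed, with error probability
at most $1/n$, using $O(n^{3/2}\log^2n)$ symbolic operations and
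$O(\sqrt n\log^2n)$ stored sets.
\end{theorem}

\section{Conclusion}

We have shown that the basic symbolic algorithms for fairness on graphs, and the
standard algorithm for GR(1) on game structures, are nearly optimal. Three
limits of the results suggest further work. First, the bounds for graphs count
tests together with one-step operations, and their hard instances are dense. We
do not obtain a super-linear bound on one-step operations alone for algorithms
with little memory. Second, these bounds concern operations on sets of vertices,
and do not cover algorithms that construct new edge relations, as
in~\cite{CDHS21}. Third, we obtain no super-linear bound for game graphs with a
constant number of pairs, for example for B\"uchi games.

\begin{thebibliography}{99}
\bibitem{ACK16} Abboud, A., Censor-Hillel, K., Khoury, S.: Near-linear lower
bounds for distributed distance computations, even in sparse networks. In: DISC
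(2016)
\bibitem{AHM01} de Alfaro, L., Henzinger, T.A., Majumdar, R.: Symbolic
algorithms for infinite-state games. In: CONCUR (2001)
\bibitem{Behrend46} Behrend, F.A.: On sets of integers which contain no three
terms in arithmetical progression. Proc. Natl. Acad. Sci. USA 32 (1946)
\bibitem{BJPPS12} Bloem, R., Jobstmann, B., Piterman, N., Pnueli, A., Sa'ar, Y.:
Synthesis of Reactive(1) designs. J. Comput. Syst. Sci. 78(3) (2012)
\bibitem{BCJLM97} Browne, A., Clarke, E.M., Jha, S., Long, D.E., Marrero, W.: An
improved algorithm for the evaluation of fixpoint expressions. Theor. Comput.
Sci. 178 (1997)
\bibitem{BTV11} Bui-Xuan, B.M., Telle, J.A., Vatshelle, M.: Boolean-width of
graphs. Theor. Comput. Sci. 412 (2011)
\bibitem{CPPST24} Casares, A., Pilipczuk, M., Pilipczuk, M., Souza, U.S.,
Thejaswini, K.S.: Simple and tight complexity lower bounds for solving Rabin
games. In: SOSA (2024)
\bibitem{CKP17} Censor-Hillel, K., Khoury, S., Paz, A.: Quadratic and
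near-quadratic lower bounds for the CONGEST model. In: DISC (2017)
\bibitem{CDHL16a} Chatterjee, K., Dvo\v{r}\'ak, W., Henzinger, M., Loitzenbauer,
V.: Model and objective separation with conditional lower bounds: Disjunction is
harder than conjunction. In: LICS (2016)
\bibitem{CDHL16b} Chatterjee, K., Dvo\v{r}\'ak, W., Henzinger, M., Loitzenbauer,
V.: Conditionally optimal algorithms for generalized B\"uchi games. In: MFCS
(2016)
\bibitem{CDHL18} Chatterjee, K., Dvo\v{r}\'ak, W., Henzinger, M., Loitzenbauer,
V.: Lower bounds for symbolic computation on graphs: Strongly connected
components, liveness, safety, and diameter. In: SODA (2018), arXiv:1711.09148
\bibitem{CDHS21} Chatterjee, K., Dvo\v{r}\'ak, W., Henzinger, M., Svozil, A.:
Symbolic time and space tradeoffs for probabilistic verification. In: LICS
(2021), arXiv:2104.07466
\bibitem{CHLOT18} Chatterjee, K., Henzinger, M., Loitzenbauer, V., Oraee, S.,
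Toman, V.: Symbolic algorithms for graphs and Markov decision processes with
fairness objectives. In: CAV (2018), arXiv:1804.00206
\bibitem{GPP08} Gentilini, R., Piazza, C., Policriti, A.: Symbolic graphs:
Linear solutions to connectivity related problems. Algorithmica 50 (2008)
\bibitem{HJP26} Hausmann, D., Jurdzi\'nski, M., Piterman, N.: Solving Streett
and Emerson-Lei games with universal trees. arXiv:2608.16500 (2026)
\bibitem{JKS03} Jayram, T.S., Kumar, R., Sivakumar, D.: Two applications of
information complexity. In: STOC (2003)
\bibitem{KS92} Kalyanasundaram, B., Schnitger, G.: The probabilistic
communication complexity of set intersection. SIAM J. Discrete Math. 5(4) (1992)
\bibitem{KS64} Kautz, W.H., Singleton, R.C.: Nonrandom binary superimposed
codes. IEEE Trans. Inf. Theory 10(4) (1964)
\bibitem{LS10} Leonardos, N., Saks, M.: Lower bounds on the randomized
communication complexity of read-once functions. Comput. Complex. 19(2) (2010)
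\bibitem{Parys13} Parys, P.: Some results on complexity of $\mu$-calculus
evaluation in the black-box model. RAIRO Theor. Inform. Appl. 47(1), 97--109
(2013)
\bibitem{Raz92} Razborov, A.A.: On the distributional complexity of
disjointness. Theor. Comput. Sci. 106 (1992)
\bibitem{RV13} Roditty, L., Vassilevska Williams, V.: Fast approximation
algorithms for the diameter and radius of sparse graphs. In: STOC (2013)
\bibitem{RS78} Ruzsa, I.Z., Szemer\'edi, E.: Triple systems with no six points
carrying three triangles. Colloq. Math. Soc. J\'anos Bolyai 18 (1978)
\bibitem{UY91} Ullman, J.D., Yannakakis, M.: High-probability parallel
transitive-closure algorithms. SIAM J. Comput. 20(1) (1991)
\bibitem{Zielonka98} Zielonka, W.: Infinite games on finitely coloured graphs
with applications to automata on infinite trees. Theor. Comput. Sci. 200 (1998)
\end{thebibliography}

\section*{Appendix}
\appendix

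\section{Details of Section~\ref{sec:sim}: Staircase Cuts}\label{app:sim}

\begin{proof}[of Theorem~\ref{thm:sim}]
Both parties run the algorithm with the shared random bits. They maintain the
following invariant: both know the ordinary memory of the algorithm, and for
every register $Z$, Alice knows $Z\cap V_A$ and Bob knows $Z\cap V_B$. The
invariant holds initially because the family is split. Free operations preserve
it without communication.

\smallskip\noindent{\bf Tests.}
Equality and inclusion reduce to emptiness by Boolean operations. For a test on
$Z$, each party sends the size and the least element, if any, of its part of
$Z$. These $O(\log n)$ bits determine the outcome.

\smallskip\noindent{\bf One-step operations.}
Each party computes the contribution of the edges inside its own side. Let $F$
be a staircase from $V_A$ to $V_B$; the other direction is symmetric. The
$F$-successor sets form a chain. Hence the set of $F$-successors of $Z\cap V_A$
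is empty or equals the $F$-successor set of a single vertex of $Z\cap V_A$.
Alice sends the name of this vertex, and Bob obtains the contribution of $F$ to
$\post(Z)$.

The $F$-predecessor sets form a chain as well. Otherwise there would be edges
$(u,w),(u',w')\in F$ with $(u,w'),(u',w)\notin F$, and the successor sets of $u$
and $u'$ would be incomparable. So for $\pre(Z)$ it suffices that Bob sends one
name. With three staircases, an operation costs $O(\log n)$ bits.\qed
\end{proof}

\section{Details of Section~\ref{sec:graphs}: Graphs and MDPs}\label{app:graphs}

\begin{proof}[of Theorem~\ref{thm:exists}]
The edges form two staircases, and each $U_r\cap V_A$ depends only on $\alpha$
and each $U_r\cap V_B$ only on $\beta$. So the family is split.

The index of the current vertex never decreases along a path. Hence every
infinite path eventually alternates between $u_i$ and $v_i$ for one $i$, and
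from $u_1$ every $i$ is possible. Such a path is fair if and only if
$\{u_i,v_i\}$ meets every $U_r$, that is, if and only if
$\alpha_{ir}\beta_{ir}=0$ for all $r$. Thus deciding whether $u_1$ has a fair
path solves $\Tribes_{N,k}$. Theorem~\ref{thm:sim} and Lemma~\ref{lem:cc} give
$T\log n=\Omega(Nk)$ for $N=\lfloor n/2\rfloor$. In an MDP without random
vertices, almost-sure winning is the existence of a fair path.\qed
\end{proof}

\begin{lemma}[Cycles of the Induced Subgraphs]\label{lem:cycles}
In the construction for Theorem~\ref{thm:forall}, the graph $G[S_r]$ has a cycle
if and only if $\alpha_{ra}=\beta_{ra}=1$ for some $a\in A$.
\end{lemma}

\begin{proof}
For $a\in A$, say that $x_{r+a},y_{r+2a},y'_{r+2a},x'_{r+a}$ have \emph{level}
$a$. The crossing edges of $G[S_r]$ do not decrease the level.

Consider an edge of Alice in $G[S_r]$, from $x_{r+a}$ to $y_{r+2a'}$ with
$a,a'\in A$. It was created for some index $(r'',a'')$, so
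\[
r''+a''=r+a,\qquad r''+2a''=r+2a'.
\]
Hence $a+a''=2a'$ and $|a-a''|=|r''-r|<k$. Elements of different translates
$A_0+2kh$ differ by more than $k$. Thus $a$ and $a''$ lie in the same translate,
and so does $a'$, which lies between them. By the choice of $A_0$ we get
$a=a'=a''$, and then $r''=r$. So Alice's edges in $G[S_r]$ are exactly the edges
$(x_{r+a},y_{r+2a})$ with $\alpha_{ra}=1$. By the same calculation, Bob's edges
are exactly the edges $(y'_{r+2a},x'_{r+a})$ with $\beta_{ra}=1$.

It follows that the level is constant along every cycle. The only possible cycle
on level $a$ is $x_{r+a}\to y_{r+2a}\to y'_{r+2a}\to x'_{r+a}\to x_{r+a}$, and
it is present if and only if $\alpha_{ra}=\beta_{ra}=1$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:forall}]
A path is unfair if and only if it eventually stays in some $S_r$. Every cycle
of $G[S_r]$ contains a vertex $x_i$ and is therefore reachable from $s$. By
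Lemma~\ref{lem:cycles}, an unfair path from $s$ exists if and only if $\alpha$
and $\beta$ intersect. The pairs are fixed and the crossing edges form two
staircases, so the family is split. It has $O(n)$ vertices, and the number of
indices is $k|A|\ge nk\,2^{-c_0\sqrt{\log k}}$. The bound follows from
Theorem~\ref{thm:sim} and Lemma~\ref{lem:cc}.

The existence of an unfair path is a Rabin problem on a graph, and hence on an
MDP. If all vertices are given to player~2, then player~1 wins the generalized
B\"uchi objective exactly if all paths are fair.\qed
\end{proof}

\section{Details of Section~\ref{sec:games}: Game Graphs}\label{app:games}

\begin{proof}[of Theorem~\ref{thm:games}]
{\bf Correctness.}
We show that player~2 wins from the hub if and only if
$\alpha_{ij}=\beta_{ij}=1$ for some $(i,j)$.

Given such an index, player~2 moves from the root to $x_i$ and from $y_i$ to
$z_j$ in both gadgets. Order $[k]$ by $\pi_i$ followed by $\tau_j$. Every play
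visits markers infinitely often, and only markers $m_{rs}$ with $r$ before $s$.
Let $r$ be the earliest index for which $L_r$ recurs. Each visited vertex of
$U_r$ lies in $L_{r'}$ for an earlier $r'$. So $U_r$ does not recur, and
player~2 wins.

Conversely, if player~2 wins, take a memoryless winning strategy
(Lemma~\ref{lem:rabin}). Say it selects $x_i$ in $\Gamma(\alpha)$. Player~1 can
continue to $y_i$, and he wins in the sink. So the strategy selects some $z_j$
at $y_i$, and $\alpha_{ij}=1$. Likewise it selects $(i',j')$ with
$\beta_{i'j'}=1$ in $\Gamma(\beta)$. Suppose that $(i,j)\ne(i',j')$. Then
$\pi_i,\pi_{i'}$ or $\tau_j,\tau_{j'}$ disagree on some pair $r,s$. From the
hub, player~1 can therefore reach $m_{rs}$ in one gadget and $m_{sr}$ in the
other, without passing another marker. If he alternates between them, then
exactly the sets $L_r,L_s,U_r,U_s$ recur and he wins. This is a contradiction,
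so $(i,j)=(i',j')$.

\smallskip\noindent{\bf Bound on symbolic steps.}
Give $\Gamma(\alpha)$ and the hub to Alice, and $\Gamma(\beta)$ to Bob. The
crossing edges are one edge out of the hub and a set of edges into the hub, so
they form two staircases. The pairs and the owners are fixed. Hence the family
is split. It has $O(N+\kappa^2)=O(N)$ vertices and
$2\kappa=O(\log N/\log\log N)$ pairs. Theorem~\ref{thm:sim} and the bound for
$\Disj_{N^2}$ complete the proof.\qed
\end{proof}

\section{Details of Section~\ref{sec:gr1}: GR(1) Objectives}\label{app:gr1}

\subsection{The Winner}

\begin{lemma}[Winner]\label{lem:winner}
If every $p$ is open, then player~1 wins from $g_1$. If some $p$ is closed, then
player~2 wins from $g_1$.
\end{lemma}

\begin{proof}
{\bf All open.}
Player~1 keeps an index $p$ and advances it cyclically whenever $g_p$ is
visited. With respect to $\rho_p$, he plays (M4) in $\bigcup_tD_t$, the move
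$\{s\}$ at a copy $s'$, and (M5) everywhere else. If the index is advanced
infinitely often, then all guarantees recur. Otherwise, from some time on, $p$
is fixed and $g_p$ is not visited. Within three further rounds the play is in
some $D_t$. From $D_t$ it stays in $D_t$ or, if $t>1$, passes through $z'_{t-1}$
to $z_{t-1}\subseteq D_{t-1}$. So it eventually stays in one $D_t$, and
$A_{i_t}$ does not recur.

\smallskip\noindent{\bf Some $p$ closed.}
With respect to $\rho_p$, let
$R=V\setminus(\{g_p\}\cup\bigcup_t(D_t\cup z'_t))$. Fix $i\in[k_1]$ and a state
$v\in R\cup\{g_p\}$ that is not a copy. We claim that every move of $v$ contains
a state $u\in R$ such that $u\in A_i$, or $v\in B_j$ and $u\in B_{j'}$ with
$j'<j$.

The move $V$ contains a copy in $R$. A move that contains a goal $g_{p'}$ with
$p'\ne p$ is answered by $g_{p'}$. The remaining moves belong to $\rho_p$, and
(M4) and (M5) are not available at $v$. A decoy has the same size as the secret
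of its block, so it has an element $s$ outside that secret. We take $u=s'$ for
(M1) and $u=s$ for (M2). For (M3) in the block $j=j_t$, one of the three indices
differs from both $i$ and $i_t$. By~\eqref{eq:cover}, the move contains a state
of $T_j\setminus(H_{i,j}\cup H_{i_t,j})$, and this state lies in $R\cap A_i$.
This proves the claim.

At a copy $s'\in R$, the move $\{s\}$ leads to $s\in R$, and the move $V$ is
answered as before. Hence, for every $i$, player~2 can force a visit to $A_i$
within $N+1$ rounds while staying in $R$. She does so for all $i$ in cyclic
order. All assumptions then recur, and $G_p$ does not.\qed
\end{proof}

\subsection{What a Query Reveals}

In this subsection every $p$ is open. A copy $s'$ lies in $\cpre(Z)$ if and only
if $s\in Z$. If $Z$ contains no goal, then $\cpre(Z)$ contains no other state.
If $Z$ contains at least two goals, then $\cpre(Z)$ contains all states that are
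not copies. So these answers do not depend on the routes. We call $Z$ a
\emph{$p$-query} if its only goal is $g_p$. Its answer depends only on $\rho_p$.

Fix $p$ and write $(j_t,i_t,z_t)$ for the entries of $\rho_p$. A $p$-query $Z$
is \emph{$t$-lucky} if $Z\cap S_{j_u}=z_u$ or $Z\cap S'_{j_u}=z'_u$ for some
$u\ge t$. It is \emph{decisive} if $Z\cap S'_{j_N}=z'_N$. A decisive query is
$t$-lucky for every $t\in[N]$.

\begin{lemma}[One Query]\label{lem:query}
Let $t\in[N]$. From a $p$-query $Z$ and the first $t-1$ entries of $\rho_p$ one
can compute a set $K\subseteq V$ and a set $C\subseteq[N]\times[k_1]$ with
$|C|\le2$ such that, unless $Z$ is $t$-lucky,
\begin{equation}\label{eq:answer}
\cpre(Z)=
\begin{cases}
K\cup D_t&\text{if }(j_t,i_t)\in C\text{ and }D_t\cup z'_{t-1}\subseteq Z,\\
K&\text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Call $S_j$ \emph{full} if $|Z\cap S_j|\ge b$ and $Z\cap S_j$ is none of
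$z_1,\dots,z_{t-1}$. Define fullness of $S'_j$ in the same way with the copies
of these secrets. Fullness can be computed from the given data. Assume that $Z$
is not $t$-lucky. Then $S_j$ is full if and only if $Z\cap S_j$ contains a
decoy: a set with more than $b$ elements always contains one, and a set with
exactly $b$ elements is a decoy unless it is the secret. The same holds for
$S'_j$ and copies of decoys.

The set $K$ contains the copies $s'$ with $s\in Z$. If some $S'_j$ is full, then
by (M1) all states that are not copies lie in $\cpre(Z)$. We add them to $K$ and
put $C=\emptyset$. This case includes $Z=V$.

Now let no $S'_j$ be full. Then $z'_u\not\subseteq Z$ for all $u\ge t$. So (M1),
(M5), and the moves (M4) of $D_{t+1},\dots,D_N$ contribute nothing. Let $j^*$ be
the least $j$ for which $S_j$ is full, if there is one. We add to $K$
\begin{compactitem}
\item all $B_j$ with $j>j^*$, which is the contribution of (M2);
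\item all $B_j$ such that $H_{i,j}\subseteq Z$ for at least three indices $i$,
which is the contribution of (M3);
\item all $D_u$ with $u<t$ and $D_u\cup z'_{u-1}\subseteq Z$.
\end{compactitem}
The only move not yet considered is (M4) for $D_t$. It adds $D_t$ exactly if
$D_t\cup z'_{t-1}\subseteq Z$. Suppose that it adds a state outside $K$. Since
$z_t\subseteq Z$, the set $S_{j_t}$ is full. Since $B_{j_t}\not\subseteq K$, we
have $j_t=j^*$, and $H_{i,j^*}\subseteq Z$ holds for at most two indices $i$.
One of them is $i_t$. So~\eqref{eq:answer} holds if we put
$C=\{(j^*,i)\mid H_{i,j^*}\subseteq Z\}$ when $j^*$ exists and this set has at
most two elements, and $C=\emptyset$ otherwise.\qed
\end{proof}

\begin{lemma}[One Route]\label{lem:route}
Let $h=\lfloor N/2\rfloor$ and $q=\lfloor k_1Nh/320\rfloor$. If $\rho_p$ is
uniformly random, then a deterministic adaptive sequence of at most $q$
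$p$-queries contains a decisive query with probability at most $1/10$.
\end{lemma}

\begin{proof}
We define an \emph{ideal run} that proceeds in stages $t=1,2,\dots$. In stage
$t$ every query, lucky or not, is answered by the right-hand side
of~\eqref{eq:answer}. The stage is \emph{completed} by the first query with
$(j_t,i_t)\in C$. The run stops after $q$ queries or when stage $h$ is
completed. By Lemma~\ref{lem:query}, the real and the ideal run agree until a
query in some stage $t$ is $t$-lucky. Hence the real run can contain a decisive
query only if the ideal run contains such a lucky query or completes stage $h$.

\smallskip\noindent{\bf Lucky queries.}
The event that the ideal run reaches a given history in stage $t$ is determined
by the pairs $(j_u,i_u)$ and by $z_1,\dots,z_{t-1}$. Conditioned on these, the
secrets $z_t,\dots,z_N$ are uniform. So the next query is $t$-lucky with
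probability at most $2N/\binom{2b}{b}\le2Nn^{-16}$. As $q\le n^3$, the total
probability of a lucky query is at most $1/20$.

\smallskip\noindent{\bf Completed stages.}
The history at the start of stage $t\le h$ is determined by the first $t-1$
entries. Given these, $(j_t,i_t)$ is uniform over $k_1(N-t+1)\ge k_1N/2$ pairs.
Until the stage is completed, every answer is the set $K$. So the stage follows
a fixed sequence of queries, each of which tries at most two pairs. Call a stage
\emph{short} if it is completed within $k_1N/160$ queries. A stage is short with
probability at most $1/40$. By Markov's inequality, the probability of at least
$h/2$ short stages is at most $1/20$. If there are fewer, then completing $h$
stages takes more than $(h/2)\cdot k_1N/160\ge q$ queries.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:gr1}]
Each state has $O(k_2^2+k_2(N4^b+k_1^3))=n^{O(1)}$ moves. Consider an algorithm
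with at most $Q$ queries. Choose all routes and an index $p\in[k_2]$
independently and uniformly. Let $I$ be the instance in which every index is
open, and let $I_p$ be obtained from it by closing $p$. Run the algorithm on
both with the same random bits. By Lemma~\ref{lem:winner} the correct answers
differ, so the two runs differ with probability at least $1/3$.

Closing $p$ only removes the move $\{g_p\}\cup z'_N$ from the states that are
not copies. This changes $\cpre(Z)$ only if $Z$ contains this move, contains no
second goal, and contains no copy of a decoy of $\rho_p$. Such a $Z$ is a
decisive $p$-query. So the run on $I$ contains a decisive $p$-query with
probability at least $1/3$.

The run on $I$ does not depend on $p$, and each query is a $p$-query for at most
one $p$. So it contains more than $q$ $p$-queries with probability at most
$Q/(k_2(q+1))$. After fixing $p$, the random bits, and the other routes,
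Lemma~\ref{lem:route} applies to its first $q$ $p$-queries. Therefore
\[
\frac13\le\frac1{10}+\frac{Q}{k_2(q+1)} .
\]
Since $q+1>k_1Nh/320$ and $N=\Theta(n/\log n)$, this gives
$Q=\Omega(k_1k_2n^2/\log^2n)$.\qed
\end{proof}

\section{Details of Section~\ref{sec:diam}: The Diameter}\label{app:diam}

\begin{proof}[of Theorem~\ref{thm:diam}]
{\bf Lower bound.}
Let $\ell=\lceil\log n\rceil$, let $\ell\le d\le\sqrt n$, and consider an
instance of $\Tribes_{n,d}$. Put $W=d+2\ell$ and $\Delta=W+3$, and write $i_h$
for the $h$-th bit of $i-1$. Using the bit gadget of~\cite{ACK16}, define the
following subsets of $[W]$:
\begin{align*}
X_i&=\{r\mid\alpha_{ir}=1\}\cup\{d+2h-i_h\mid h\in[\ell]\},\\
Y_j&=\{r\mid\beta_{jr}=1\}\cup\{d+2h-1+j_h\mid h\in[\ell]\}.
\end{align*}
They share an element larger than $d$ if and only if $i\ne j$. So some $X_i$ and
$Y_j$ are disjoint if and only if the instance of $\Tribes_{n,d}$ is positive.

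Alice has \emph{sources} $s_1,\dots,s_n$ and, for $p\in[W]$, a path $P_p$ with
$p$ edges. Bob has \emph{targets} $t_1,\dots,t_n$ and, for $q\in[W]$, a path
$Q_q$ with $W-q$ edges. There are edges from $s_i$ to the start of $P_p$ for
$p\in X_i$, from the end of $P_p$ to the start of $Q_q$ for $q\le p$, and from
the end of $Q_q$ to $t_j$ for $q\in Y_j$. A path from $s_i$ through $P_p$ and
$Q_q$ to $t_j$ has length $\Delta+p-q$.

Alice also has two paths $R_1,R_2$ with $\Delta-2$ edges each. All vertices
except the sources have an edge to the start of $R_1$, and the end of $R_1$ has
edges to all vertices. All vertices have an edge to the start of $R_2$, and the
end of $R_2$ has edges to all vertices except the targets. Hence
$\dist(u,v)\le\Delta$ unless $u$ is a source and $v$ is a target. In that case
$\dist(u,v)\le\Delta+1$, by going along $R_2$ and then through the end of $R_1$.

Consider a path from a source to a target that meets $R_1\cup R_2$. It must
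visit the end of $R_1$ or $R_2$, and just before the first such visit it
traverses that path completely. For $R_1$ it needs at least two edges before and
one edge after the traversal. For $R_2$ it needs at least one edge before and
two after. So its length is at least $\Delta+1$. Therefore
$\dist(s_i,t_j)\le\Delta$ if and only if $X_i\cap Y_j\ne\emptyset$, and the
diameter is $\Delta+1$ exactly for the positive instances.

The graph is strongly connected, has $O(n+W^2)=O(n)$ vertices, and has diameter
$O(d)$. The crossing edges form three staircases: from the $P_p$ to the $Q_q$,
from Bob's vertices to the starts of $R_1,R_2$, and from the ends of $R_1,R_2$
to Bob's vertices. Theorem~\ref{thm:sim} and Lemma~\ref{lem:cc} give
$\Omega(nd/\log n)$ steps. Part~(a) follows with $d=\Theta(\min(D,\sqrt n))$.

\smallskip\noindent{\bf Upper bound.}
Let $r=\lceil\sqrt n\rceil$, and let $H$ consist of $\lceil3r\ln n\rceil$
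independent uniform vertices. For each pair at finite distance greater than $r$,
fix a shortest path. It misses $H$ with probability at most $n^{-3}$, so with
probability at least $1-1/n$ all these paths meet $H$. Write
$\Ball(v,x)=\{u\mid\dist(v,u)\le x\}$, which is empty for negative $x$. Then for
all $s$ and all $x\ge r$,
\begin{equation}\label{eq:ball}
\Ball(s,x)=\Ball(s,r)\cup\bigcup_{h\in H}\Ball\bigl(h,\,x-\dist(s,h)\bigr).
\end{equation}
The inclusion $\supseteq$ is the triangle inequality, and $\subseteq$ follows by
splitting a fixed shortest path at a vertex of $H$.

For each $h\in H$ run a forward and a backward breadth-first search. Store
$\dist(h,\cdot)$ and $\dist(\cdot,h)$ with one set per binary digit and one set
for the value $\infty$. This takes $O(n\log n)$ operations and $O(\log n)$ sets
per $h$. Afterwards, $\dist(s,h)$ can be read with $O(\log n)$ operations. Any
ball around $h$ can be formed with $O(\log n)$ Boolean operations by comparing
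the digits with its radius. So, given $\Ball(s,r)$, one evaluation
of~\eqref{eq:ball} takes $O(\sqrt n\log^2n)$ operations.

Now process all vertices $s$, and maintain the largest distance $x$ found so
far. Compute $\Ball(s,r)$ by breadth-first search. If it is closed under
$\post$, the search gives the largest finite distance from $s$, and we update
$x$. Otherwise set $x\gets\max(x,r)$ and increment $x$ as long as
$\Ball(s,x)\ne\Ball(s,n)$, computing both sides by~\eqref{eq:ball}. At the end,
$x$ is the diameter. The searches take $O(nr)$ operations. Since $x$ is
incremented at most $n$ times in total,~\eqref{eq:ball} is evaluated $O(n)$
times. This proves~(b).\qed
\end{proof}

\end{document}
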